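# Stability and exact steady motion of polar-core spin vortices in a ferromagnetic spin-1 Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point-vortex models treat a polar-core spin vortex (PCV) as a stable particle that can coast through an easy-plane spin-1 condensate. We establish these two properties directly from the Gross-Pitaevskii equations, at finite healing length and without an ansatz for the core. The stationary PCV is energetically stable throughout the easy-plane phase, and exact solutions describing a slowly moving PCV exist throughout this phase. Near the transition to the polar phase, and for $g_n>2|g_s|$, a steadily moving PCV exists if and only if its speed is below the spin-wave speed. To leading logarithmic order the moving solutions have the energy and momentum of a relativistic particle, although the equations are not Lorentz invariant.

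## I. Introduction

A ferromagnetic spin-1 condensate with a weak quadratic Zeeman shift magnetizes in the plane perpendicular to the applied field [1]. The transverse spin can then wind around a point where the gas is unmagnetized. These defects, called polar-core spin vortices (PCVs), have been imaged after a quench [2]. Each consists of opposite vortices in the $m=\pm1$ components, whose Magnus forces cancel.

Turner [3] argued that a PCV therefore moves inertially, with its momentum stored in the separation, or stretch, of the component vortices. He also found steadily moving solutions numerically, up to about the spin-wave speed. Williamson and Blakie [4] derived Turner's model from a variational ansatz. They assumed that the unstretched core is an energy minimum, expanded to second order in the stretch, and fitted the stiffness to simulations. Later work added phenomenological damping [5] and treated inhomogeneous and disc-shaped condensates [6,7]. To our knowledge it has not been proved that the PCV is stable or that it can move without radiating, and the range of possible speeds has not been determined.

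Related systems suggest what to expect. Vortices in easy-plane magnets and superfluid films have a logarithmically large mass, and the former acquire an out-of-plane magnetization when they move [8,9]. In Lorentz-invariant field theories a moving vortex is obtained by a boost [10], and such a theory approximates the spin dynamics near the polar phase [11]. The Gross-Pitaevskii equations (GPEs), however, have no boost that moves a vortex relative to the fluid. For the scalar GPE, planar traveling waves exist at every subsonic speed [12] and at no supersonic speed [13], but these have finite energy and no net winding.

In this paper we prove that the stationary PCV is stable, construct exact moving PCVs, and show that the spin-wave speed limits their motion. Near the polar phase this settles exactly which speeds occur. The main tool is a way of writing the energy in the moving frame as a sum of squares plus two controllable terms, valid all the way to the spin-wave speed.

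Section II sets up the formalism. Section III treats stability. Section IV constructs the moving solutions and derives the speed limit. Section V gives their energy and momentum and compares them with Turner's model. We conclude in Sec. VI.

## II. Formalism

### A. The spin-1 Gross-Pitaevskii equations

We consider a homogeneous two-dimensional condensate with Hamiltonian [1]

$$H=\int d^2\mathbf x\left[\frac{\hbar^2|\nabla\psi|^2}{2M}+q(|\psi_1|^2+|\psi_{-1}|^2)+\frac{g_n}{2}n^2+\frac{g_s}{2}|\mathbf F|^2\right],\tag{1}$$

where $n$ is the density and $\mathbf F$ is the spin density. The GPEs are $i\hbar\,\partial_t\psi_m=\delta H/\delta\psi_m^*$. The bulk has density $n_0$ and no axial magnetization. We assume $g_s<0$, mechanical stability $g_n>|g_s|$, and the easy-plane condition $0<q<q_0\equiv2|g_s|n_0$. Long spin waves travel at $c_s=\sqrt{q/2M}$.

We use units with $\hbar=M=n_0=q_0=1$, so the spin healing length $\xi_s$ is one and $g_s=-\frac12$. We set $g=g_n-\frac12>0$. Below, $k$ and $C$ denote positive constants that may change from line to line, $\|\cdot\|$ is the $L^2$ norm, and $\oint$ is an integral over the polar angle.

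### B. Ground states

Wherever $\psi_0\ne0$ we write

$$\psi_0=\rho e^{i\chi},\qquad \psi_{\pm1}=\frac{e^{i\chi}}{\sqrt2}\big[(A_1+iB_1)\mp i(A_2+iB_2)\big],\tag{2}$$

with real two-vectors $\mathbf A$ and $\mathbf B$. Then

$$n=\rho^2+|\mathbf A|^2+|\mathbf B|^2,\qquad (F_x,F_y)=2\rho\mathbf A,\qquad F_z=2\mathbf A\times\mathbf B,$$

$$|\mathbf F|^2=n^2-(\rho^2-|\mathbf A|^2+|\mathbf B|^2)^2-4(\mathbf A\cdot\mathbf B)^2 .$$

Subtracting $\mu n$, with $\mu=g+q/2$, and dropping a constant gives the energy density

$$\mathcal E=\tfrac12\big(|\nabla\rho|^2+|\nabla\mathbf A|^2+|\nabla\mathbf B|^2+n|\nabla\chi|^2\big)+\nabla\chi\cdot\mathbf j+U+q|\mathbf B|^2+(\mathbf A\cdot\mathbf B)^2 .\tag{3}$$

Here $j_i=\mathbf A\cdot\partial_i\mathbf B-\mathbf B\cdot\partial_i\mathbf A$, and

$$U(s,t)=\frac g2(s+t)^2+\frac14(s-t)^2\tag{4}$$

is evaluated at $s=|\mathbf A|^2-f_\infty^2$ and $t=\rho^2+|\mathbf B|^2-w_\infty^2$, where

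$$f_\infty^2=\frac{1-q}{2},\qquad w_\infty^2=\frac{1+q}{2}.$$

Note that $s+t=n-1$. The ground states have $|\mathbf A|=f_\infty$, $\rho=w_\infty$ and $\mathbf B=0$.

### C. Polar-core spin vortices

The stationary PCV has $\mathbf A=\mathbf A_0\equiv f(r)(\cos\theta,\sin\theta)$, $\rho=w(r)$, $\mathbf B=0$ and $\chi=0$. With $S=w^2-f^2$, it satisfies

$$\nabla^2\mathbf A_0=2V_f\mathbf A_0,\qquad \nabla^2w=2V_ww,\tag{5}$$

$$V_f=g(f^2+w^2-1)-\tfrac12(S-q),\qquad V_w=V_f+S-q.$$

These are the equations for a two-component Ginzburg-Landau vortex of degrees $(1,0)$, with self-couplings $2g+1$ and cross-coupling $2g-1$. The coupling matrix is positive definite, so Theorems 1.1 and 1.2 of Alama and Gao [14] apply and give the following.

- There is a unique positive solution tending to $(f_\infty,w_\infty)$, with $f\sim r$ and $w>0$ at the origin.
- Both $f-f_\infty$ and $w-w_\infty$ are $O(r^{-2})$.
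- The profiles are monotone, with $f'\ge0$ and $(2g-1)w'\le0$.

At $g=\frac12$ the equations decouple and $w\equiv w_\infty$. By Eq. (5), $V_f$, $V_w$ and the first two derivatives of $f$ and $w$ are also $O(r^{-2})$.

We will need the inequality

$$S\ge q.\tag{6}$$

For $g\ge\frac12$ it follows from $f\le f_\infty$ and $w\ge w_\infty$. For $g<\frac12$, monotonicity gives $n\le1$. The ratio $u=f/w$ satisfies $w^{-2}\nabla\cdot(w^2\nabla u)=(2q-2S+r^{-2})u$, which excludes a maximum with $u\ge1$. Hence $S>0$. At a minimum of $S$ we have $ww'=ff'$, so $|\nabla w|\le|\nabla\mathbf A_0|$. If that minimum were below $q$, then

$$\tfrac12\nabla^2S=|\nabla w|^2-|\nabla\mathbf A_0|^2+2g(n-1)S+(S-q)n$$

would be negative there, which is impossible.

We define a *moving PCV* of velocity $v$ to be a smooth bounded solution $e^{-i\mu t}\psi(x-vt,y)$ of the GPEs with two properties.

1. At infinity $|\mathbf A|\to f_\infty$, $\rho\to w_\infty$ and $\mathbf B\to0$. The transverse spin winds once and $\chi$ does not wind.
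2. The energy in the annulus $R<|\mathbf x|<2R$ is bounded independently of $R\ge1$.

The second property says that the energy grows only logarithmically, as it does for the stationary vortex.

### D. Lagrangian formulation

A steadily moving state is a critical point of $\int(\mathcal E-vp)$, where $p=\operatorname{Im}\psi^\dagger\partial_x\psi=n\chi_x+j_x$. Dropping total derivatives, we use the density

$$\ell=\mathcal E-v(n-1)\chi_x+2v\,\mathbf B\cdot\mathbf A_x ,$$

where subscripts $x$ and $y$ on $\mathbf A$, $\mathbf B$ and $\chi$ denote derivatives. For $|v|<c_s$ define

$$\epsilon=\gamma^{-1}=\sqrt{1-v^2/c_s^2},\qquad\sigma=v/q,\qquad\mathbf D=\mathbf B+\sigma\mathbf A_x,\qquad\nabla'=(\epsilon\partial_x,\partial_y).$$

Completing squares gives the exact identity

$$\begin{aligned}\ell={}&\tfrac12|\nabla'\mathbf A|^2+q|\mathbf D|^2+(\mathbf A\cdot\mathbf B)^2+U+\tfrac12|\nabla\rho|^2+\tfrac12|\nabla\mathbf B+\mathbf A\nabla\chi|^2\\&+\tfrac12(\rho^2+|\mathbf B|^2)|\nabla\chi|^2-v(n-1)\chi_x-\nabla\chi\cdot(\mathbf B\cdot\nabla\mathbf A).\end{aligned}\tag{7}$$

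Only the last two terms can be negative.

## III. Stability of the stationary vortex

**Result 1.** *For all $0<q<q_0$ and $g_n>|g_s|$, the second-order energy change $Q$ about the stationary PCV is strictly positive for every nonzero perturbation in $H^1(\mathbb R^2)$. Moreover,*

$$Q\ge q\int|\mathbf B|^2\ge\frac{q}{2(1-q)}\int F_z^2,\tag{8}$$

*where $\mathbf B$ and $F_z$ are taken to first order. No normalizable Bogoliubov mode grows exponentially.*

The translation and phase-rotation modes are not square integrable, so they do not conflict with strict positivity.

Let $K_f[u]=\frac12|\nabla u|^2+V_f|u|^2$, and define $K_w$ likewise. On a disc $r<L$, Eq. (5) gives

$$\begin{aligned}\int K_w[u]&=\tfrac12\int w^2|\nabla(u/w)|^2+\tfrac L2\oint_{r=L}\frac{w'}{w}|u|^2,\\ \int K_f[u]&=\tfrac12\int\Big(f^2|\nabla(u/f)|^2-\frac{|u|^2}{r^2}\Big)+\tfrac L2\oint_{r=L}\frac{f'}{f}|u|^2 .\end{aligned}\tag{9}$$

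We use the second identity for functions of zero angular mean, for which $\oint|\partial_\theta u|^2\ge\oint|u|^2$. Both bulk terms are then nonnegative.

With $\delta\mathbf A=\mathbf h$ and $\delta\rho=h_0$, expanding Eq. (3) gives

$$Q=Q_1+\int\big(\mathcal Q+q|\mathbf B|^2\big),\qquad Q_1=\int\big(K_f[\mathbf h]+K_w[h_0]+4U(\mathbf A_0\cdot\mathbf h,wh_0)\big),$$

$$\mathcal Q=K_w[\mathbf B]+f^2B_r^2+\tfrac12(f^2+w^2)|\nabla\chi|^2+\nabla\chi\cdot(\mathbf A_0\cdot\nabla\mathbf B-\mathbf B\cdot\nabla\mathbf A_0).\tag{10}$$

Expand the radial and azimuthal components of the vectors, and the scalars, in harmonics $e^{il\theta}$. Different values of $|l|$ decouple.

### A. Perturbations that stretch the core

Set $\mathbf b=\mathbf B+\chi\mathbf A_0$, $z=w\chi$ and $\mathbf T=\chi\,\mathbf B\cdot\nabla\mathbf A_0+\frac14\chi^2\nabla(f^2+w^2)$. Using Eq. (5),

$$\mathcal Q+\nabla\cdot\mathbf T=K_f[\mathbf b]+K_w[z]+(S-q)|\mathbf B|^2+f^2B_r^2 .\tag{11}$$

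Since $V_w-V_f=S-q$ and $|\mathbf b|^2-z^2=|\mathbf B|^2+2f\chi B_r-S\chi^2$, the same expression equals

$$K_w[\mathbf b]+K_f[z]+\frac qSf^2B_r^2+\Big(1-\frac qS\Big)(S\chi-fB_r)^2 .\tag{12}$$

For $l=0$ the Cartesian components of $\mathbf b$ have zero angular mean, and we use Eq. (11). For $l\neq0$ the function $z$ has zero angular mean, and we use Eq. (12). In both cases Eqs. (6) and (9) show that $\int\mathcal Q\ge0$.

The sum $\int(\mathcal Q+q|\mathbf B|^2)$ can therefore vanish only if $\mathbf B=0$, and then Eq. (10) forces $\chi=0$.

We record a local version for later use. On a disc of radius $L\ge1$, every boundary term above contains $f'(L)$ or $w'(L)$, which are $O(L^{-2})$. For $\chi$ of zero angular mean, the trace and Poincaré inequalities then give

$$\int_{r<L}\mathcal Q\ge-\frac CL\int_{r<L}\big(|\mathbf B|^2+|\nabla\mathbf B|^2+|\nabla\chi|^2\big).\tag{13}$$

### B. The remaining perturbations

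For $|l|\ne1$ the Cartesian components of $\mathbf h$ have zero angular mean, so $Q_1\ge0$ by Eq. (9). Equality requires $\mathbf h/f$ and $h_0/w$ to be independent of $r$, which is impossible for a nonzero square-integrable perturbation.

For $|l|=1$ we follow the method used for the scalar vortex [15]. The sector splits into two equivalent parts related by a rotation. In one of them $(h_r,h_\theta,h_0)=(H_1\cos\theta,-H_2\sin\theta,H_3\cos\theta)$. The only off-diagonal terms of $Q_1/\pi$ are

$$-2H_1H_2/r^2\qquad\text{and}\qquad2(2g-1)fwH_1H_3 .$$

Translation invariance shows that $(p_1,p_2,p_3)=(f',f/r,w')$ solves the corresponding Euler-Lagrange system.

For $r>0$ we have $p_1>0$. Indeed, at a zero the first equation would give $-\frac12p_1''=p_2/r^2-(2g-1)fwp_3>0$ at a minimum. The third equation similarly shows that $p_3$ has no zero when $g\ne\frac12$. Substituting $H_i=p_iz_i$ gives

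$$\frac{Q_1}{\pi}=\int r\,dr\Big[\tfrac12\sum_ip_i^2z_i'^2+\frac{p_1p_2}{r^2}(z_1-z_2)^2-(2g-1)fwp_1p_3(z_1-z_3)^2\Big].\tag{14}$$

This holds for perturbations compactly supported away from the origin. These are dense in $H^1$, so by Fatou's lemma the right side is a lower bound in general.

Each term in Eq. (14) is nonnegative. All vanish only for a multiple of the translation mode, which is not square integrable. At $g=\frac12$ we omit $p_3$, since $H_3$ decouples and has a positive form.

This proves strict positivity and the first inequality in Eq. (8). The second follows from $F_z^2\le4f_\infty^2|\mathbf B|^2$. Finally, the linearized GPEs conserve $Q$. A growing normalizable mode decays as $t\to-\infty$ and so would have $Q=0$, which we have excluded.

## IV. Steadily moving vortices

**Result 2.**

*(a) For all $0<q<q_0$ and $g_n>|g_s|$ there is a $v_0>0$ such that a moving PCV exists for every $|v|<v_0$.*

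*(b) For every ratio $g_n/|g_s|>2$ there is a $q_*<q_0$ such that, for $q_*<q<q_0$, a moving PCV exists for every $|v|<c_s$.*

*(c) For all $0<q<q_0$ and $g_n>|g_s|$, no moving PCV exists with $|v|\ge c_s$.*

The threshold $q_*$ is independent of $v$, so (b) and (c) together give the exact set of speeds. The condition in (b) holds for both $^{87}$Rb and $^7$Li [1,16].

### A. The variational problem

In Secs. IV A–E and V we use contracted polar coordinates, $x=\epsilon r\cos\theta$ and $y=r\sin\theta$. Then

$$|\nabla'\mathbf A|^2=|\partial_r\mathbf A|^2+r^{-2}|\partial_\theta\mathbf A|^2 .$$

We minimize $\int\ell\,dx\,dy$ over the ellipse $r<R$, among $H^1$ fields $\Phi=(\mathbf A,\mathbf B,\rho,\chi)$ with $\mathbf B=0$ on the boundary and the following parities.

| | $A_1$ | $A_2$ | $B_1$ | $B_2$ | $\rho$ | $\chi$ |
|---|---|---|---|---|---|---|
| $x\to-x$ | odd | even | even | odd | even | odd |
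| $y\to-y$ | even | odd | even | odd | even | even |

Both reflections are symmetries of $\ell$. We also impose the convex constraints

$$|\mathbf A|\le A_*,\qquad|\mathbf B|\le\eta,\qquad\rho_-\le\rho\le\rho_+,\tag{15}$$

where $\eta$ is small. We will show that the minimizer does not reach these bounds. The parameters are chosen as follows.

- **Case (a).** We fix $q$ and $g$, and take $A_*=1$, $\rho_-=\frac12\inf w$, $\rho_+=2\sup w$ and $0<|v|\le\eta^2$.
- **Case (b).** We fix $g>\frac12$, and take $A_*=\eta$, $\rho_\pm=1\pm\eta$, $q\ge\frac12$, $f_\infty\le\eta$ and any $|v|<c_s$.

For small $\eta$, both cases satisfy

$$|\sigma|A_*\le C\eta,\qquad g\rho_-^2-v^2\ge k.\tag{16}$$

In case (b) the second inequality uses $v^2<\frac12<g$. Constants depend on $q$ and $g$ in case (a), and only on $g$ in case (b). They never depend on $v$, $\eta$ or $R$.

Under Eq. (15), $\ell$ is convex in $\nabla\Phi$ and

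$$k|\nabla\Phi|^2-C\le\ell\le C|\nabla\Phi|^2+C.\tag{17}$$

A minimizer therefore exists by the direct method.

### B. Bounds on the Lagrangian

**Lower bound.** The parities allow only odd harmonics in $\mathbf A$. Write

$$\mathbf A=(\alpha_1(r)\cos\theta,\ \alpha_2(r)\sin\theta)+\mathbf A^\perp,$$

where $\mathbf A^\perp$ contains the harmonics of order three and higher. Then $|\alpha_i|\le\sqrt2$ and

$$\oint|\partial_\theta\mathbf A|^2\ge\oint|\mathbf A|^2+\frac89\oint|\partial_\theta\mathbf A^\perp|^2 .\tag{18}$$

For $1\le L<R$, define the excess energy

$$\begin{aligned}\mathcal N={}&\int_{r<L}|\nabla'\mathbf A|^2+\int_{L<r<R}\Big(|\partial_r\mathbf A|^2+\frac{|\partial_\theta\mathbf A^\perp|^2}{r^2}\Big)\\&+\int_{r<R}\big(|\mathbf D|^2+|\nabla\mathbf B|^2+|\nabla\rho|^2+|\nabla\chi|^2+U+(\mathbf A\cdot\mathbf B)^2\big).\end{aligned}$$

We first control the last term of Eq. (7). Write $|\mathbf B|^4=|\mathbf B|^2\mathbf B\cdot(\mathbf D-\sigma\mathbf A_x)$, integrate the second part by parts, and apply the Cauchy-Schwarz inequality. This gives

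$$\|\mathbf B\|_{L^4}^2\le\eta\|\mathbf D\|+3|\sigma|A_*\|\nabla\mathbf B\|\le C\eta\,\mathcal N^{1/2}.\tag{19}$$

The derivative lost by the contraction is recovered from the identity

$$|\nabla\mathbf A|^2=|\nabla'\mathbf A|^2+2q|\mathbf D-\mathbf B|^2 .\tag{20}$$

Also, $|\nabla'\mathbf A|^2$ is at most twice the integrand of $\mathcal N$, plus $C/r^2$ for $r>L$. The function $r^{-2}$ has $L^2$ norm at most $C/L$ on $r>L$. Equations (19) and (20) therefore give

$$\int|\mathbf B|^2|\nabla\mathbf A|^2\le C\eta^2\mathcal N+\frac{C\eta}{L}\mathcal N^{1/2}.$$

By the Cauchy-Schwarz and Young inequalities,

$$\int|\nabla\chi\cdot(\mathbf B\cdot\nabla\mathbf A)|\le C\eta^{1/2}\big(\mathcal N+L^{-2}\big).\tag{21}$$

The other indefinite term is controlled pointwise. Since $U\ge\frac g2(n-1)^2$, Eq. (16) gives

$$\tfrac12|\nabla\mathbf B+\mathbf A\nabla\chi|^2+\tfrac12\rho^2|\nabla\chi|^2-v(n-1)\chi_x+U\ge k\big(|\nabla\mathbf B|^2+|\nabla\chi|^2+U\big).$$

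For $r>L$ we use Eq. (18), together with

$$\frac{|\mathbf A|^2}{2r^2}\ge\frac{f_\infty^2}{2r^2}-\frac k2U-\frac C{r^4}.$$

Inserting these estimates into Eq. (7) gives, for small $\eta$,

$$\int\ell\ge\pi\epsilon f_\infty^2\ln(R/L)+k\mathcal N-C/L^2 .\tag{22}$$

**Upper bound.** A Lorentz-contracted profile is not an adequate trial state, because its $|\nabla\mathbf B|^2$ energy diverges as $v\to c_s$. We instead take $\chi=0$, $\rho=w_\infty$, $\mathbf B=-\sigma\mathbf A_x$ and

$$\mathbf A=f_\infty\frac{(x,Y)}{\sqrt\Lambda},\qquad\Lambda=1+x^2+Y^2,\qquad Y=\epsilon y+Y_0,\qquad Y_0=\frac{y}{(1+y^2)^{1/4}}.$$

We taper $\mathbf B$ to zero within unit distance of the boundary, at a cost that vanishes as $R\to\infty$ for fixed $v$. This state satisfies Eq. (15).

Away from the taper, all terms of $\ell$ other than $\frac12|\nabla'\mathbf A|^2$ are bounded by $Cf_\infty^2\Lambda^{-2}$. Their integral is at most $Cf_\infty^2$, because $|Y|\ge|Y_0|$. For the remaining term we use

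$$|\mathbf A_x|^2\le f_\infty^2\frac{1+Y^2}{\Lambda^2},\qquad|\mathbf A_y|^2\le f_\infty^2Y'^2\frac{1+x^2}{\Lambda^2}.$$

Integrating over all $x$ gives

$$\tfrac12\int|\nabla'\mathbf A|^2\le\frac{\pi f_\infty^2}{4}\int_{-R}^R\frac{\epsilon^2+Y'^2}{\sqrt{1+Y^2}}\,dy+Cf_\infty^2 .$$

Now $\epsilon^2+Y'^2=2\epsilon Y'+Y_0'^2$. The first term integrates to $4\epsilon\operatorname{arsinh}Y(R)$, with $Y(R)\le2R$. The second gives an integrand bounded by $C(1+|y|)^{-3/2}$. Hence

$$\min\int\ell\le\pi\epsilon f_\infty^2\ln R+Cf_\infty^2$$

for large $R$. The logarithm cancels against Eq. (22), so the minimizer obeys

$$\mathcal N\le C\big[f_\infty^2(1+\ln L)+L^{-2}\big].\tag{23}$$

We use $L=1$ in case (a) and $L=1/f_\infty$ in case (b). In both cases $\mathcal N\le C$.

**Continuity.** Call a point *interior* if it is more than ten units from the boundary. By Eqs. (20) and (23), $\int|\nabla\Phi|^2\le C$ on every unit disc near an interior point. We now apply the standard hole-filling argument [17].

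Let $I(s)$ be the integral of $|\nabla\Phi|^2$ over a disc of radius $s$. Replace $\Phi$ in that disc by its mean over the surrounding annulus of outer radius $2s$, and interpolate across the annulus with a cutoff. Convexity preserves Eq. (15). The parities are also preserved if the mirror-image discs are treated simultaneously, provided that each coordinate axis either misses the larger disc or passes through its center.

Minimality, Eq. (17) and the Poincaré inequality give

$$I(s)\le C[I(2s)-I(s)]+Cs^2 .$$

Thus $I(s)\le\frac{C}{C+1}I(2s)+s^2$, and $I$ decays as a power of $s$. For a general point we apply this decay over at most three ranges of scale, with discs centered at the origin, at the projection onto the nearer axis, and at the point itself.

By Morrey's lemma, $\Phi$ is Hölder continuous in the interior, with uniform constants. In particular, any of the fields below whose $L^2$ norm is small is also uniformly small there.

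### C. All subsonic speeds near the polar phase

In case (b), fix $\eta$ and let $q\to1$, so that $f_\infty\to0$. Equation (23) gives

$$\mathcal N\le Cf_\infty^2\ln(1/f_\infty)\to0$$

uniformly in $|v|<c_s$. By Eqs. (4) and (19), the functions $|\mathbf A|^2-f_\infty^2$, $\rho^2+|\mathbf B|^2-w_\infty^2$ and $|\mathbf B|^2$ tend to zero in $L^2$, and hence uniformly in the interior. All the constraints (15) are therefore strict in the interior once $q>q_*$, with $q_*$ independent of $v$.

### D. Low speeds throughout the easy-plane phase

In case (a) we compare the minimizer with the stationary vortex. Here $f$, $w$ and $\mathbf A_0$ are evaluated in the contracted coordinates. Expanding the quadratic form $U$ and using Eq. (9) gives

$$\int\ell=\epsilon E_0(R)+\mathcal M_1+J+\tfrac12\int\big(|\nabla\rho|^2-|\nabla'\rho|^2\big)+O(1/R).$$

The quantity $E_0(R)$ is the energy of the stationary vortex in a disc of radius $R$, and

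$$\mathcal M_1=\int\Big[\tfrac12f^2\Big|\nabla'\frac{\mathbf A}{f}\Big|^2-\frac{|\mathbf A|^2}{2r^2}+\tfrac12w^2\Big|\nabla'\frac\rho w\Big|^2+U\big(|\mathbf A|^2-f^2,\ \rho^2+|\mathbf B|^2-w^2\big)\Big],$$

$$J=\int\big[\mathcal J+q|\mathbf D|^2-v(n-1)\chi_x\big],$$

$$\mathcal J=\tfrac12|\nabla\mathbf B|^2+V_w|\mathbf B|^2+(\mathbf A\cdot\mathbf B)^2+\tfrac12n|\nabla\chi|^2+\nabla\chi\cdot\mathbf j .$$

By Eq. (18), the integrand of $\mathcal M_1$ has a nonnegative angular average. The trial state $(\mathbf A_0,-\sigma\partial_x\mathbf A_0,w,0)$, tapered as before, shows that for large $R$

$$\mathcal M_1+J\le Cv^2 .\tag{24}$$

**The constraints on $\mathbf A$ and $\rho$.** Equations (19) and (21), with $\mathcal N\le C$ and $V_w\in L^2$, give $J\ge-C\eta^{1/2}$. Hence $\mathcal M_1\le C\eta^{1/2}$. It follows that $|\mathbf A|^2-f^2$ and $\rho^2-w^2$ tend to zero uniformly in the interior as $\eta\to0$. The constraints on $\mathbf A$ and $\rho$ are then strict.

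Any locally uniform limit as $\eta\to0$ has $\mathcal M_1=0$, which forces $\mathbf A=f(\pm\cos\theta,\pm\sin\theta)$. Reversing the sign of $(A_1,B_1)$ or $(A_2,B_2)$ is a symmetry. We may therefore assume that $\mathbf h=\mathbf A-\mathbf A_0$ tends to zero locally uniformly.

For any fixed radius $L$ and small $\eta$, we claim that

$$\|\mathbf h\|_{H^1(r<L)}^2\le C_L\mathcal M_1 .\tag{25}$$

The angular average of the first two terms of $\mathcal M_1$ is unchanged when $\mathbf A$ is replaced by $\mathbf h$. By Eq. (9), their integral over $r<L$ is $\frac12\|\nabla'\mathbf h\|^2$ plus compact terms. It vanishes only for $\mathbf h=f(c_1\cos\theta,c_2\sin\theta)$ with constant $c_i$. Adding $\int(\mathbf A_0\cdot\mathbf h)^2$ removes this kernel and gives a coercive form. Since $2\mathbf A_0\cdot\mathbf h=|\mathbf A|^2-f^2-|\mathbf h|^2$ and $\mathbf h$ is uniformly small, Eq. (25) follows.

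**The constraint on $\mathbf B$.** Using Eq. (25) for $r<1$ and Eq. (18) for $r>1$, we can write

$$|\nabla\mathbf A|\le e+\frac{C}{1+r},\qquad\|e\|^2\le C\mathcal M_1 .$$

This gives the pointwise bounds

$$\begin{aligned}\mathcal J&\ge k\big(|\nabla\mathbf B|^2+|\nabla\chi|^2\big)-C\eta^2e^2-\frac{C|\mathbf B|^2}{(1+r)^2},\\|\mathbf B|^2&\le2|\mathbf D|^2+Cv^2\big[e^2+(1+r)^{-2}\big].\end{aligned}\tag{26}$$

Let $\mathcal M=\mathcal M_1+\|\nabla\mathbf B\|^2+\|\nabla\chi\|^2+\|\mathbf D\|^2$. Integrating Eq. (26) gives

$$\int\mathcal J\ge k\big(\|\nabla\mathbf B\|^2+\|\nabla\chi\|^2\big)-C\|\mathbf D\|^2-C\eta^2\mathcal M-Cv^2 .\tag{27}$$

The term $-C\|\mathbf D\|^2$ may be too large to absorb, so we need a second estimate, which comes from the stability analysis. Over $r>L$, Eq. (26) bounds the integral of $\mathcal J$ below by $-C(L^{-2}+\eta^2)\mathcal M-Cv^2$.

Over $r<L$ we compare $\mathcal J$ with the density $\mathcal Q$ of Eq. (10), written in contracted coordinates. They differ by at most

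$$\omega\big(|\mathbf B|^2+|\nabla\mathbf B|^2+|\nabla\chi|^2\big)+\eta|\nabla\chi||\nabla\mathbf h|,$$

where $\omega\to0$ as $\eta\to0$ at fixed $L$. Since $\chi$ is odd in $x$, Eq. (13) applies. Together with Eqs. (25) and (26), it gives

$$\int\mathcal J\ge-\Big[\frac CL+C_L(\omega+\eta)\Big]\mathcal M-C_Lv^2 .\tag{28}$$

Add $\tau$ times Eq. (27) to $1-\tau$ times Eq. (28), with $\tau$ small enough that $\tau C\le q/2$. The term $q\|\mathbf D\|^2$ in $J$ then absorbs the loss. Choose $L$ large, and then $\eta$ small. Since $\|n-1\|\le C$, we obtain

$$\mathcal M_1+J\ge k\mathcal M-C|v|\mathcal M^{1/2}-Cv^2 .$$

With Eq. (24) this gives $\mathcal M\le Cv^2$, and Eq. (19) gives $\|\mathbf B\|_{L^4}^2\le C|v|$. Keeping $\eta$ fixed, we conclude that $|\mathbf B|<\eta$ in the interior for all $|v|$ below some $v_0>0$.

### E. The infinite system

In both cases no constraint is active in the interior, so the first variation vanishes for all symmetric perturbations supported there. Averaging over the reflections extends this to arbitrary perturbations. Thus $\psi$ is a bounded weak solution of the GPEs in the moving frame. By elliptic regularity it is smooth, with uniformly bounded derivatives.

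As $R\to\infty$, a subsequence converges locally to a solution on the whole plane. By Fatou's lemma, $\mathcal N<\infty$ and $\mathbf B\in L^4$. Uniform continuity then gives $|\mathbf A|\to f_\infty$, $\rho\to w_\infty$ and $\mathbf B\to0$ at infinity.

To find the winding, note that

$$\sum_i(\alpha_i^2-f_\infty^2)^2\le C\oint\big(U+|\mathbf A^\perp|^2\big).$$

Since $\mathcal N<\infty$, both $\alpha_i^2-f_\infty^2$ and its derivative are square integrable as functions of $\ln r$ at large $r$. Hence $\alpha_i\to\pm f_\infty$, and we choose both signs positive by symmetry. With $\mathbf A_\infty=f_\infty(\cos\theta,\sin\theta)$, it follows that

$$\nabla(\mathbf A-\mathbf A_\infty),\quad\frac{\mathbf A-\mathbf A_\infty}{r},\quad\mathbf B+\sigma\partial_x\mathbf A_\infty\ \in L^2(r>1).\tag{29}$$

In particular, $\mathbf A-\mathbf A_\infty$ tends to zero uniformly on a sequence of growing ellipses, so the transverse spin winds once. The phase $\chi$ is single valued by construction. Equation (29) and $\mathcal N<\infty$ also bound the energy in each annulus $R<|\mathbf x|<2R$. The solution is therefore a moving PCV, which proves Results 2(a) and 2(b).

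### F. The limiting speed

Suppose that a moving PCV exists with some velocity $v$. Far from its core, spin-rotation symmetry gives the conservation law

$$\nabla\cdot\big(\mathbf A\times\nabla\mathbf A+\mathbf B\times\nabla\mathbf B-F_z\nabla\chi\big)+v\,\partial_xF_z=0.\tag{30}$$

The cross product of $\mathbf A$ with the Euler-Lagrange equation for $\mathbf B$ is

$$\begin{aligned}qF_z+2v\,\mathbf A\times\mathbf A_x={}&\nabla\cdot(\mathbf A\times\nabla\mathbf B)-\partial_i\mathbf A\times\partial_i\mathbf B+2\nabla\chi\cdot(\mathbf A\times\nabla\mathbf A)\\&-\tfrac12\big(|\nabla\chi|^2-2v\chi_x+2\partial_tU\big)F_z ,\end{aligned}\tag{31}$$

where $\partial_tU$ is the derivative with respect to the second argument in Eq. (4). Apart from the divergence, every term on the right is bounded by $C\mathcal E$.

Now rescale $\mathbf x\to R\mathbf x$. By the annular energy bound, $R\,\mathbf A\times\nabla\mathbf A$ and $RF_z$ converge weakly along a subsequence to fields $\mathbf m$ and $\bar F$, locally in $L^2$ away from the origin. The field $\mathbf m$ is curl free and has circulation $\pm2\pi f_\infty^2$. Its $L^2$ norm on annuli $s<|\mathbf x|<2s$ is bounded independently of $s$.

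The quadratic terms and the divergence in Eq. (31) vanish in this limit, as do the second and third currents in Eq. (30). We are left with $q\bar F=-2vm_1$ and $\nabla\cdot\mathbf m+v\partial_x\bar F=0$, so that

$$\Big(1-\frac{v^2}{c_s^2}\Big)\partial_xm_1+\partial_ym_2=0 .$$

If $|v|\ge c_s$, put $\nu=\sqrt{v^2/c_s^2-1}$. Then

$$(\partial_y\mp\nu\partial_x)(m_2\pm\nu m_1)=0,$$

so each combination $m_2\pm\nu m_1$ is constant along a family of parallel lines. A nonzero function of this kind has squared norm growing at least linearly in $s$ on the annuli. Both combinations must therefore vanish.

For $\nu>0$ this gives $\mathbf m=0$. For $\nu=0$ it gives $m_2=0$. Then $\partial_ym_1=0$, and the same argument gives $m_1=0$. Either case contradicts the nonzero circulation, which proves Result 2(c).

## V. Energy, momentum and comparison with Turner's model

Let $E_R$ and $P_R$ be the integrals of $\mathcal E$ and $p-\chi_x$, with a smooth cutoff falling from one at $r=R$ to zero at $r=2R$. Subtracting $\chi_x$ removes the background mass flux, as is usual for traveling waves [18].

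For the solutions constructed above, $\mathcal E-\frac12|\nabla\mathbf A|^2-q|\mathbf B|^2$ is integrable. We also have

$$p-\chi_x=-2\mathbf B\cdot\mathbf A_x+(n-1)\chi_x+\partial_x(\mathbf A\cdot\mathbf B),$$

where the last two terms contribute $O(1)$ to $P_R$. By Eq. (29), we may replace $\mathbf A$ by $\mathbf A_\infty$ and $\mathbf B$ by $-\sigma\partial_x\mathbf A_\infty$, with an error $O(\sqrt{\ln R})$. Over $1<r<R$,

$$\int|\partial_x\mathbf A_\infty|^2=\pi\gamma f_\infty^2\ln R,\qquad\int|\partial_y\mathbf A_\infty|^2=\pi\gamma^{-1}f_\infty^2\ln R.$$

Restoring units gives the following.

**Result 3.** *At fixed $v$ and as $R\to\infty$, the solutions of Results 2(a) and 2(b) satisfy*

$$E_R=\gamma\,m_Rc_s^2+O(\sqrt{\ln R}),\qquad P_R=\gamma\,m_Rv+O(\sqrt{\ln R}),\tag{32}$$

$$m_R=\pi\hbar^2n_0\Big(\frac1q-\frac1{q_0}\Big)\ln\frac R{\xi_s}.$$

*Outside the core, and up to a square-integrable remainder, their axial magnetization is*

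$$F_z=\frac{\hbar n_0v}{q}\Big(1-\frac q{q_0}\Big)\frac{\gamma y}{\gamma^2x^2+y^2}.\tag{33}$$

Equation (33) follows by inserting Eq. (29) into $F_z=2\mathbf A\times\mathbf B$. The logarithmic mass and the $1/r$ tail have the forms familiar from easy-plane magnets [8]. Here they are obtained for exact solutions, and in case (b) they hold at every subsonic speed.

These solutions confirm the geometry of Turner's model. The parities give $\psi_{-1}(x,y)=\psi_1(x,-y)$. On the line $x=0$ we have $\psi_1=i(B_1-A_2)/\sqrt2$, and $B_1-A_2$ changes sign along this line. The component vortices thus occupy mirror-image positions on a line perpendicular to the motion.

The solutions do not support the model's proportionality between total momentum and stretch [3,4]. The zeros of $\psi_{\pm1}$ lie in a bounded region, while $P_R$ grows without bound. In a large system the momentum is carried mainly by the tail (33).

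We add one heuristic observation, which is not part of our proofs. If $\mathbf D$ is neglected in the core of a slow PCV, the two zeros are separated by $2\hbar v/q$. In the notation of Ref. [4] this corresponds to a stiffness $a=q/q_0$, the form fitted to simulations in Ref. [5]. The ratio of $m_R$ to the resulting core mass is then a logarithm whose coefficient does not depend on $q$. This may account for the $q$-independent mass enhancement reported there.

## VI. Conclusion

We have shown that the stationary PCV is energetically stable for all easy-plane parameters, which point-vortex derivations had assumed. We have also shown that the full spin-1 GPEs have exact solutions in which a single PCV coasts without radiating. They exist at low speed for every $q$, and never at or above $c_s$. For $g_n>2|g_s|$ and $q$ close to $q_0$, they exist at every speed below $c_s$. Their leading energy, momentum and far-field magnetization contain no fitted parameter.

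Our constants $v_0$ and $q_*$ are not explicit, and we have not shown that the moving solutions reach $c_s$ for every $q$. We have also not treated their stability against perturbations that break the reflection symmetries, or the radiation emitted when several PCVs accelerate one another. Equation (7) and the stability bound (8) provide a starting point for these questions.

The tail (33) should be accessible to magnetization-sensitive imaging [2]. It would allow the velocity and Lorentz factor of a PCV to be read from a single image without resolving the core.

## References

[1] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[2] L. E. Sadler, J. M. Higbie, S. R. Leslie, M. Vengalattore, and D. M. Stamper-Kurn, Nature **443**, 312 (2006).

[3] A. M. Turner, Phys. Rev. Lett. **103**, 080603 (2009).

[4] L. A. Williamson and P. B. Blakie, Phys. Rev. A **94**, 063615 (2016); arXiv:1609.08258.

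[5] L. A. Williamson and P. B. Blakie, Phys. Rev. Research **3**, 013154 (2021); arXiv:2010.12154.

[6] Z. L. Stevens-Hough, M. J. Davis, and L. A. Williamson, arXiv:2404.13800.

[7] M. Edmonds, L. A. Williamson, and M. J. Davis, arXiv:2510.25139.

[8] M. E. Gouvêa, G. M. Wysin, A. R. Bishop, and F. G. Mertens, Phys. Rev. B **39**, 11840 (1989).

[9] D. P. Arovas and J. A. Freire, Phys. Rev. B **55**, 1068 (1997).

[10] J. C. Neu, Physica D **43**, 385 (1990).

[11] A. Lamacraft, Phys. Rev. Lett. **98**, 160404 (2007).

[12] C. Gui, S. Lai, G. Qin, and J. Wei, arXiv:2609.08906.

[13] P. Gravejat, Commun. Math. Phys. **243**, 93 (2003).

[14] S. Alama and Q. Gao, J. Differential Equations **255**, 3564 (2013); arXiv:1211.5652.

[15] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer, and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511 (2004). For two-component vortices of degrees $(1,1)$, see S. Alama and Q. Gao, J. Funct. Anal. **267**, 1751 (2014).

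[16] S. Huh, K. Kim, K. Kwon, and J.-y. Choi, Phys. Rev. Research **2**, 033471 (2020).

[17] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems* (Princeton University Press, 1983).

[18] C. A. Jones and P. H. Roberts, J. Phys. A **15**, 2599 (1982).
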